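\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[Hamiltonian volume minimizing torus orbits]
{Which Lagrangian torus orbits in $\C P^n$ can be Hamiltonian volume minimizing?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangian torus; toric manifold; probe; Hamiltonian volume minimizing}
\subjclass[2020]{Primary 53D12; Secondary 53D20}

\begin{abstract}
Iriyeh and Ono confined the Hamiltonian volume minimizing torus orbits of $\C P^n$, $n\ge3$, to $n-1$ triangles in the moment simplex, up to symmetry. We confine them to one triangle and countably many segments. We determine exactly which orbits have least volume among the orbits in their Hamiltonian isotopy class, and exactly which are local minimizers in that class. Using competitors that are not orbits, we then exclude tori which no comparison of orbits can exclude, such as $T(1,2,2)\subset\C^3$. Finally, in every compact toric K\"ahler manifold of complex dimension at least three, almost all fibres over a neighbourhood of the boundary of the moment polytope fail to be Hamiltonian volume minimizing.
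\end{abstract}

\maketitle

\section{Introduction}

A round circle in the plane or in the two-sphere is shortest among the simple closed curves that bound the same area. Y.-G. Oh \cite{Oh90,Oh93} asked what survives of this fact for closed embedded Lagrangian submanifolds of a K\"ahler manifold $(M,\omega,J)$. The area constraint is then replaced by the action of the group $\mathrm{Ham}_c(M)$ of compactly supported Hamiltonian diffeomorphisms. We write $L\sim L'$ if $L'=\phi(L)$ for some $\phi\in\mathrm{Ham}_c(M)$.

\begin{dfn}
Let $L\subset M$ be a closed Lagrangian submanifold.
\begin{enumerate}
\item $L$ is \emph{Hamiltonian volume minimizing} if $\vol(L')\ge\vol(L)$ for all $L'\sim L$.
\item $L$ is a \emph{local minimizer in its class} if this inequality holds for all $L'\sim L$ that are sufficiently $C^1$-close to $L$. The isotopy from $L$ to $L'$ need not be small.
\end{enumerate}
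\end{dfn}

Examples of (1) are scarce. They include $\R P^n\subset\C P^n$ \cite{Oh90} and the product of the equators in $S^2\times S^2$ \cite{IOS}.

Let $\mu(z)=(|z_1|^2,\dots,|z_n|^2)$ on $\C^n$, and let $T(x)=\mu^{-1}(x)$ be the product torus over $x\in\R_{>0}^n$. Oh \cite{Oh93} showed that $T(x)$ is a stable critical point of the volume under Hamiltonian deformations, and conjectured that it is Hamiltonian volume minimizing. Viterbo \cite{Vit} disproved this for $n\ge 3$ by observing that Chekanov's classification \cite{Che} gives $T(1,2,3)\sim T(1,2,2)$. Iriyeh and Ono \cite{IO} excluded every $x$ with three distinct entries, and asked about the remaining tori $T(a^k,b^m)$. Here an exponent inside a vector denotes repetition. Each remaining torus has least volume among the product tori in its class, so a competitor must be of another kind. In Section 2 we prove the following.

\begin{thm}\label{thm:flat}
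Let $k\ge1$, $m\ge2$ and $(b/a)^{m-1}\ge2$. Then $T(a^k,b^m)\subset\C^{k+m}$ is not Hamiltonian volume minimizing. In particular, $T(1,2,2)$ is not.
\end{thm}

The Lagrangian torus orbits of $\C P^n=S^{2n+1}/S^1$, with the Fubini--Study metric, are
$$
L(x)=T(x)/S^1,\qquad x=(x_0,\dots,x_n)\in\R_{>0}^{n+1},\quad \textstyle\sum_j x_j=1.
$$
Permutations of the coordinates are Hamiltonian isometries, so we may take $x$ \emph{ordered}, that is, $x_0\le\dots\le x_n$. All these orbits are Hamiltonian stable \cite{Ono}. The strongest earlier restriction on minimizing orbits that we know of is the main theorem of \cite{IO}. Its precise form, in our notation, is as follows.

\begin{thm}[Iriyeh--Ono \cite{IO}, Section 3]\label{thm:IO}
Let $n\ge3$ and let $x$ be ordered. If $L(x)$ is Hamiltonian volume minimizing, then $x=(a^k,b^{n-k},c)$ with $a\le b\le c$ and $1\le k\le n-1$.
\end{thm}

This leaves one triangle of candidates for each $k$. We distinguish two types of ordered vectors:
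\begin{itemize}
\item[(A)] $x=(a^{n-1},b,c)$ with $a\le b\le c$;
\item[(B)] $x=(a^k,b^m,c)$ with $k\ge1$, $m\ge2$, $a<b$, and $\dfrac{c-a}{b-a}$ a positive integer.
\end{itemize}
Type (A) is a single triangle, and type (B) is a countable union of segments. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $x$ be ordered. If $L(x)\subset\C P^n$ is Hamiltonian volume minimizing, then either $x$ is of type {\rm(A)}, or $x$ is of type {\rm(B)} and
\begin{equation}\label{eq:bounds}
b<\tfrac72\,a,\qquad \delta^2<2(1-\delta^2)^{\lfloor m/2\rfloor},\quad\text{where }\delta=1-a/b.
\end{equation}
\end{thm}

Thus almost every point of $n-2$ of the $n-1$ triangles is excluded. The second inequality in \eqref{eq:bounds} forces $b/a=1+O(\sqrt{(\log m)/m})$.

The next theorem shows that the list (A), (B) is the best that a comparison of orbits can give, and it settles the local problem. Let $\Gamma(x)\subset\R$ be the subgroup generated by the differences $x_i-x_j$.

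\begin{thm}\label{thm:sharp}
Let $n\ge3$ and let $x$ be ordered.
\begin{enumerate}
\item $L(x)$ has least volume among the orbits $L(x')\sim L(x)$ if and only if $x$ is of type {\rm(A)} or {\rm(B)}.
\item $L(x)$ is a local minimizer in its class if and only if $x$ is of type {\rm(A)} or $\Gamma(x)$ is cyclic. In all other cases $L(x)$ is a $C^\infty$-limit of orbits $L(x')\sim L(x)$ of smaller volume.
\end{enumerate}
\end{thm}

In particular, almost all orbits are not even local minimizers in their class. Both theorems are proved in Section 3.

For a general compact toric K\"ahler manifold, non-minimizing fibres near a vertex of the moment polytope were found in \cite{IO}. In Section 4 we treat the whole boundary.

\begin{thm}\label{thm:toric}
Let $M$ be a compact toric K\"ahler manifold of complex dimension $n\ge3$ with moment polytope $\Delta$. Let $\mathcal M\subset\mathrm{Int}\,\Delta$ be the set of points whose fibre is Hamiltonian volume minimizing. Then $\overline{\mathcal M}\cap\partial\Delta$ lies in the union of the edges of $\Delta$. Moreover, $\partial\Delta$ has a neighbourhood in which $\mathcal M$ is contained in finitely many affine $2$-planes.
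\end{thm}

We use several ideas of other authors. Probes are due to McDuff \cite{McD}, and symmetric probes to Abreu, Borman and McDuff \cite{ABM}. Brendel \cite{Bre} used symmetric probes to construct Hamiltonian isotopies between toric fibres. He obtained obstructions from Chekanov's theorem by the lifting argument of \cite{AM}. The orbits of $\C P^2$ were classified in \cite{STV}. That equivalent fibres can accumulate goes back to \cite{Che}; see also \cite{CS16,Bre,BCL}. Our competitors that are not orbits are lifts of curves in a reduced space, like the tori of \cite{Che,EP,CS10}. What we add to that construction is a choice of curve which stays in the class of a given orbit and lowers the volume.

\section{Product tori in $\C^n$ and probes}

On $\C^N$ we write $z_j=\sqrt{\mu_j}\,e^{\ii\theta_j}$. Then $\omega_0=\frac12\sum_j d\mu_j\wedge d\theta_j$ and
\begin{equation}\label{eq:vol}
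\vol T(x)=(2\pi)^N\Big(\prod_j x_j\Big)^{1/2}.
\end{equation}
The only rigidity result that we need is the following.

\begin{thm}[Chekanov \cite{Che}, Theorem A]\label{thm:che}
$T(x)\sim T(x')$ if and only if $x$ and $x'$ have the same minimal entry, occurring the same number of times, and $\Gamma(x)=\Gamma(x')$.
\end{thm}

Fix $w\in\Z^N$ with $w_i=1$. On the set where $z_l\ne0$ for all $l\ne i$, put
\begin{equation}\label{eq:coord}
\zeta=z_i\prod_{l\ne i}e^{\ii w_l\theta_l},\qquad \nu_l=\mu_l-w_l\mu_i\quad(l\ne i).
\end{equation}
Then $2\omega_0=d|\zeta|^2\wedge d\arg\zeta+\sum_{l\ne i}d\nu_l\wedge d\theta_l$. Hence $(\zeta,\nu,\theta)$ are symplectic coordinates, ranging over the set where $\nu_l+w_l|\zeta|^2>0$ for all $l\ne i$.

A \emph{probe} is a segment $x(t)=p+tw$, $0\le t<\ell$, with $p_i=0$ and $x_l(t)>0$ for all $l\neq i$. An embedded circle $\gamma$ in the disc $D=\{|\zeta|^2<\ell\}$ determines a Lagrangian torus
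$$
T_\gamma=\{\zeta\in\gamma,\ \nu_l=p_l\ (l\ne i)\}.
$$
The circle $|\zeta|^2=t$ gives $T(x(t))$.

The next lemma is known: part (1) is the method of \cite{McD}, and part (2) is a case of \cite[Theorem A]{Bre}. We give the proof because we need the statements on support and invariance.

\begin{lem}\label{lem:probe}
{\rm(1)} If $\gamma,\gamma'\subset D$ enclose the same area, then $T_\gamma\sim T_{\gamma'}$.

{\rm(2)} Let $w_i=1$, $w_j=-1$ and $x\in\R^N_{>0}$. Suppose that the coordinates with index $l\ne i,j$ are positive on the segment $\Sigma=\{x+tw\mid -x_i\le t\le x_j\}$. Then
$$
T(x)\sim T\big(x+(x_j-x_i)w\big),
$$
by a Hamiltonian supported in any given neighbourhood of $\mu^{-1}(\Sigma)$.

In both cases, if $\sum_l w_l=0$, the Hamiltonian can be chosen invariant under the diagonal circle action.
\end{lem}

\begin{proof}
(1) Some compactly supported Hamiltonian $h_s$ on $D$ moves $\gamma$ to $\gamma'$. Use $\chi(\nu)h_s(\zeta)$, where $\chi$ has small support and equals $1$ near $(p_l)_{l\ne i}$. If $\sum w_l=0$, the diagonal circle fixes $\zeta$ and $\nu$.

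(2) Use \eqref{eq:coord} with $l$ running over the indices different from $i$ and $j$, and keep $z_j$ as a coordinate. Then $\mu^{-1}(\Sigma)$ is a level set of $(\nu,|\zeta|^2+|z_j|^2)$, and it contains a full three-sphere in $(\zeta,z_j)$. The function $\mathrm{Im}(\zeta\bar z_j)$ generates the real rotations of $(\zeta,z_j)$, and a quarter turn exchanges $|\zeta|$ and $|z_j|$. Cut this function off in the conserved quantities $\nu$ and $|\zeta|^2+|z_j|^2$. If $\sum w_l=0$, the diagonal circle acts with weight one on both $\zeta$ and $z_j$, so the resulting function is invariant.
\end{proof}

The circle $|\zeta|^2=a$ surrounds the centre of $D$. We replace it by the boundary of a slit annulus of the same area next to $\partial D$. The outer side of this annulus costs nothing in the limit, provided that the tori $T(x(t))$ collapse as $t\to\ell$. Put
$$
V(t)=\vol T(x(t)),\qquad Q(t)=\sum_j\frac{w_j^2}{x_j(t)}.
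$$

\begin{lem}\label{lem:slit}
Let $0<a<\ell$, and suppose that $V(t)\to0$ as $t\to\ell$. Then the infimum of $\vol T_\gamma$ over the embedded circles $\gamma\subset D$ enclosing area $\pi a$ is at most
\begin{equation}\label{eq:slit}
V(\ell-a)+\frac1{2\pi}\int_{\ell-a}^{\ell}V(t)Q(t)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma$ avoid the origin, and write $\zeta=\sqrt t\,e^{\ii\varphi}$. The volume density of a Lagrangian submanifold of $\C^N$ is $|dz_1\wedge\dots\wedge dz_N|$. On $T_\gamma$ we have $dz_j=\ii z_j\eta_j$, where
$$
\eta_j=d\theta_j-\ii\,\frac{w_j\,dt}{2x_j(t)},\qquad \sum_jw_j\eta_j=d\varphi-\frac{\ii}2Q\,dt .
$$
Since $w_i=1$, we may replace $\eta_i$ by this sum in $\eta_1\wedge\dots\wedge\eta_N$. The sum is pulled back from the curve $\gamma$, so each remaining $\eta_l$ may then be replaced by $d\theta_l$. By \eqref{eq:vol},
\begin{equation}\label{eq:length}
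\vol T_\gamma=\frac1{2\pi}\int_\gamma V(t)\sqrt{d\varphi^2+\tfrac14Q(t)^2dt^2}.
\end{equation}

Take for $\gamma$ the boundary of
$$
\{\ell-a_\varepsilon\le t\le\ell-\varepsilon,\ |\varphi|\le\pi-\varepsilon\},\qquad (\pi-\varepsilon)(a_\varepsilon-\varepsilon)=\pi a .
$$
It encloses area $\pi a$. Its corners can be rounded, keeping the area, with an arbitrarily small change of \eqref{eq:length}. As $\varepsilon\to0$, the two circular arcs contribute $V(\ell-a)$ and $0$. Each of the two radial sides contributes $\frac1{4\pi}\int_{\ell-a}^\ell VQ\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $w$ be $1$ at one of the entries $a$, $-1$ at the $m$ entries $b$, and $0$ elsewhere. This gives a probe with $\ell=a+b$ and $x(a)=(a^k,b^m)$. Regard $V$ and $Q$ as functions of $s=\ell-t$:
$$
V(s)=Cs^{m/2}(a+b-s)^{1/2},\qquad Q(s)=\frac ms+\frac1{a+b-s},
$$
where $C>0$ is a constant. The given torus has volume $V(b)=(b/a)^{(m-1)/2}V(a)\ge\sqrt2\,V(a)$.

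We have $VQ=2V'+2V/(a+b-s)$, and $a+b-s\ge b$ on $[0,a]$. Hence
$$
\int_0^aVQ\,ds\le2V(a)+\frac{2C}{\sqrt b}\int_0^as^{m/2}ds=2V(a)(1+\kappa),\qquad \kappa=\frac{2a}{(m+2)b}.
$$
The hypothesis gives $\kappa\le\frac{2}{m+2}2^{-1/(m-1)}$. For $m=2,3,4$ this is at most $0.25$, $0.283$, $0.265$ respectively, so $\kappa<2/7$ for every $m\ge2$. Thus \eqref{eq:slit} is at most
$$
\Big(1+\frac9{7\pi}\Big)V(a)<1.41\,V(a)<V(b).
$$
By Lemma \ref{lem:probe}(1), the tori $T_\gamma$ of Lemma \ref{lem:slit} lie in the class of $T(a^k,b^m)$.
\end{proof}

\section{Lagrangian torus orbits in $\C P^n$}

In this section we first compare orbits with one another, and then with the tori of Lemma \ref{lem:slit}.

\subsection{Passing between $\C^{n+1}$ and $\C P^n$}

We normalize the metric so that the Hopf map $S^{2n+1}\to\C P^n$ is a Riemannian submersion. Taking the preimage of a submanifold multiplies its volume by $2\pi$. In particular,
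\begin{equation}\label{eq:volP}
\vol L(x)=(2\pi)^n(x_0x_1\cdots x_n)^{1/2}.
\end{equation}

The flow of a Hamiltonian on $\C^{n+1}$ that is invariant under the diagonal circle descends to a Hamiltonian flow on $\C P^n$. So Lemmas \ref{lem:probe} and \ref{lem:slit} apply to $\C P^n$ whenever $\sum w_j=0$. Conversely, a Hamiltonian on $\C P^n$ pulls back to the sphere and extends to a compactly supported invariant Hamiltonian on $\C^{n+1}$. Therefore $L(x)\sim L(x')$ implies $T(x)\sim T(x')$, and the three invariants of Theorem \ref{thm:che} agree for $x$ and $x'$ (cf.\ \cite[Theorem B]{Bre}).

\subsection{Orbits in one Hamiltonian isotopy class}

Let $a$ be the minimal entry of $x$, let $k$ be its multiplicity, and put $r=n+1-k$. We write
$$
x=(a^k,a+\beta_1,\dots,a+\beta_r),\qquad \beta_j>0,\qquad \sum_j\beta_j=\sigma:=1-(n+1)a.
$$
The $\beta_j$ generate $\Gamma(x)$. An ordered vector is of type (A) exactly when $r\le2$.

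\begin{lem}\label{lem:move}
Let $i,j,l\in\{1,\dots,r\}$ be distinct and let $\beta_i<\beta_j$. The \emph{move} $(i,j,l)$,
$$
\beta_j\mapsto\beta_j-\beta_i,\qquad\beta_l\mapsto\beta_l+\beta_i,
$$
does not change the Hamiltonian isotopy class of the orbit.
\end{lem}

\begin{proof}
Let $w$ be $(1,-1,-1,1)$ at the entries $(a,a+\beta_i,a+\beta_j,a+\beta_l)$, and $0$ elsewhere. For $-a\le t\le a+\beta_i$, the last two of these entries of $x+tw$ are at least $\beta_j-\beta_i>0$ and $\beta_l>0$. Lemma \ref{lem:probe}(2) changes the four entries to
$$
(a+\beta_i,\ a,\ a+\beta_j-\beta_i,\ a+\beta_l+\beta_i).
$$
Now exchange the first two.
\end{proof}

\begin{pro}\label{pro:arith}
If $x$ is ordered and of neither type {\rm(A)} nor type {\rm(B)}, then some orbit $L(x')\sim L(x)$ has smaller volume.
\end{pro}

\begin{proof}
Here $r\ge3$. By \eqref{eq:volP}, the volume drops when two entries are replaced by two with the same sum and a smaller minimum. If $\beta_1<\beta_{r-1}$, the move $(1,r-1,r)$ does this.

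Otherwise $\beta_1=\dots=\beta_{r-1}=\beta$. Since $x$ is not of type (B), we have $\beta_r=q\beta+\rho$ with an integer $q\ge1$ and $0<\rho<\beta$. Applying the move $(1,r,2)$ $q$ times replaces $(\beta_2,\beta_r)$ by $((q+1)\beta,\rho)$, which has a smaller minimum.
\end{proof}

\begin{pro}\label{pro:dense}
Suppose that $r\ge3$ and that $\Gamma(x)$ is not cyclic. Then the vectors $\beta'$ obtained from $\beta$ by moves are dense in the open simplex $S=\{u\in\R^r_{>0}\mid\sum u_j=\sigma\}$.
\end{pro}

\begin{proof}
After renumbering, $\beta_1/\beta_2$ is irrational. The moves $(1,2,3)$ and $(2,1,3)$ perform the Euclidean algorithm on this pair. So we can make $\beta_1$ equal to an arbitrarily small number $\varepsilon>0$. The moves $(1,j,l)$ then transfer multiples of $\varepsilon$ among $\beta_2,\dots,\beta_r$, subject only to positivity. Hence we can come arbitrarily close to any vector $(0,v_2,\dots,v_r)$ with $v_j>0$ and $\sum v_j=\sigma$.

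It suffices to approximate those $u\in S$ with $(u_1,u_2)=(p\eta,q\eta)$, where $p,q$ are coprime positive integers and $\eta>0$. The pair $(p,q)$ arises from $(0,1)$ by finitely many additions of one entry to the other. First move close to
$$
\big(0,\ \eta,\ u_3+(p+q-1)\eta,\ u_4,\dots,u_r\big).
$$
Then carry out these additions by the moves $(2,3,1)$ and $(1,3,2)$. The third entry stays above $u_3/2$ if the first approximation is good enough, so the moves are allowed. The result is as close to $u$ as we wish.
\end{proof}

For type (A) the opposite holds. The proof follows Chekanov's method of versal deformations, and the case $n=2$ is \cite[Proposition 7.1]{STV}.

\begin{pro}\label{pro:rigid}
Let $x$ and $x'$ be ordered. If $x$ is of type {\rm(A)} and $L(x)\sim L(x')$, then $x'=x$.
\end{pro}

\begin{proof}
The two vectors have the same $a$ and $k$, which settles the case $r\le1$. Let $r=2$, so that $k=n-1$, and let $\phi(L(x))=L(x')$ with $\phi$ Hamiltonian.

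The group $H_2(\C P^n,L(x))$ has a basis of discs $D_0,\dots,D_n$, where $D_j$ has area $\pi x_j$ and Maslov index $2$. Their sum is the class $H$ of a line. Define $D'_j$ likewise for $x'$. We regard a vector $\xi$ with $\sum\xi_j=0$ as the functional $D_j\mapsto\xi_j$, which vanishes on $H$.

For small $\xi$, the torus $\phi(L(x+\xi))$ is the graph of a small closed one-form over $L(x')$. It is therefore Hamiltonian isotopic to some $L(x'+\xi')$, and comparing areas gives $\xi=\xi'\circ\phi_*$. The minimal entries of $x+\xi$ and $x'+\xi'$ agree, so
$$
\min_{j<k}\xi'(\phi_*D_j)=\min_{j<k}\xi'(D'_j)
$$
for all small $\xi'$ vanishing on $H$. Thus $\{\phi_*D_j\}_{j<k}$ and $\{D'_j\}_{j<k}$ have the same convex hull modulo $\R H$. Each set is linearly independent modulo $H$, and $H$ is primitive. So the two sets coincide modulo $\Z H$.

The quotient of $H_2(\C P^n,L(x))$ by $H,D_0,\dots,D_{k-1}$ is infinite cyclic and is generated by $D_k$. Consequently
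$$
\phi_*D_k\equiv\pm D'_k\mod H,D_0',\dots,D_{k-1}'.
$$
The homomorphism $\frac1\pi\,\mathrm{area}-\frac a2\,\mathrm{Maslov}$ is preserved by $\phi_*$. It vanishes on $D'_j$ for $j<k$ and equals $\sigma$ on $H$. Hence $\beta_1\equiv\pm\beta_1'$ modulo $\sigma\Z$. Both numbers lie in $(0,\sigma/2]$, so they are equal.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pro:arith}, it remains to prove \eqref{eq:bounds} for a minimizing orbit with $x=(a^k,b^m,c)$, where $a<b\le c$ and $m\ge2$.

Let $2\le h\le\lfloor m/2\rfloor+1$. Let $w$ be $-1$ at $h$ of the entries $b$. Let it be $1$ at one entry $a$ and at $h-1$ further entries $d_2,\dots,d_h\ge b$, and let it be $0$ elsewhere. This is possible because $h\le m$ and $2h-1\le m+1$. We have $\sum w_j=0$. Since $d_l>a$, we obtain a probe with $\ell=a+b$ that passes through $x$ at $t=a$.

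Put $y_1=a+b$ and $y_l=d_l+b$ for $l\ge2$, so that $y_l\ge a+b$ for all $l$. As functions of $s=\ell-t$,
$$
V(s)=Cs^{h/2}\prod_{l=1}^h(y_l-s)^{1/2},\qquad Q=\frac hs+R,\qquad \frac{2V'}V=\frac hs-R,
$$
where $R=\sum_l(y_l-s)^{-1}$. The torus $T(x)$ has volume $V(b)$. As $L(x)$ is minimizing, Lemmas \ref{lem:probe}(1) and \ref{lem:slit} give
\begin{equation}\label{eq:nec}
1\le\frac{V(a)}{V(b)}\,(1+K),\qquad K:=\frac1{2\pi V(a)}\int_0^aVQ\,ds .
\end{equation}
Since $d_l\ge b$, the first factor satisfies
\begin{equation}\label{eq:ratio}
\frac{V(a)^2}{V(b)^2}=\prod_{l=2}^h\frac{a(d_l+b-a)}{b\,d_l}\le(1-\delta^2)^{h-1}.
\end{equation}

First take $h=2$. For $0<s\le a$ we have $(y_l-s)/(y_l-a)\le(a+b-s)/b$. Therefore
$$
V(s)\le V(a)\frac{s(a+b-s)}{ab},\qquad Q(s)\le\frac{2(a+b)}{s(a+b-s)},
$$
and so $K\le(a+b)/(\pi b)$. If $b\ge7a/2$, then $\delta\ge5/7$, and \eqref{eq:nec} and \eqref{eq:ratio} yield
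$$
1\le\frac{\sqrt{24}}7\Big(1+\frac9{7\pi}\Big)<0.7\times1.41<1 .
$$
This contradiction proves the first inequality in \eqref{eq:bounds}.

Next take $h=\lfloor m/2\rfloor+1$. For $0<s\le a$ we have $R\le h/b\le(a/b)(h/s)$. Hence
$$
Q\le\frac{b+a}{b-a}\cdot\frac{2V'}V,\qquad\text{and so}\qquad K\le\frac{b+a}{\pi(b-a)}=\frac{2-\delta}{\pi\delta}.
$$
It follows that $1+K<(1+1/\pi)/\delta<\sqrt2/\delta$. Squaring \eqref{eq:nec} and using \eqref{eq:ratio} gives the second inequality.
\end{proof}

\subsection{Minimizers among orbits and local minimizers}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Necessity is Proposition \ref{pro:arith}, and type (A) is covered by Proposition \ref{pro:rigid}. Let $x$ be of type (B) and let $L(x')\sim L(x)$. Then $x'$ has the same $a$ and $k$, and $\Gamma(x')=(b-a)\Z$. So its other $m+1$ entries are at least $b$, and their sum is $mb+c$. The logarithm of their product is concave on the simplex defined by these conditions. Its minimum is therefore attained at the vertices, which are the permutations of $(b^m,c)$.

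(2) Suppose that $r\ge3$ and that $\Gamma(x)$ is not cyclic. The logarithm of \eqref{eq:volP} is strictly concave on $S$, so it has no local minimum there. Proposition \ref{pro:dense} then gives orbits in the class of $L(x)$ which have smaller volume and converge to $L(x)$.

In the other cases only finitely many $x'$ satisfy $L(x')\sim L(x)$, by Proposition \ref{pro:rigid} or by the invariance of $a$ and $\Gamma$. Let $L'\sim L(x)$ be $C^1$-close to $L(x)$. Its preimage in $S^{2n+1}$ is a graph
$$
\{\mu=x+\xi+\nabla f(\theta)\}.
$$
Here $\xi$ is a small constant vector, and $f$ is a $C^2$-small function on $T^{n+1}$ of mean zero, invariant under the diagonal circle. Since $L'\sim L(x+\xi)$, finiteness forces $\xi=0$.

What remains is the stability computation of \cite{Oh93,Ono}, which we recall. The real and imaginary parts of $z_j\bar z_l$ generate unitary flows. On $T(x)$ they are nonzero multiples of $\cos(\theta_j-\theta_l)$ and $\sin(\theta_j-\theta_l)$. By the implicit function theorem, after a small unitary motion of $L'$ the Fourier coefficients $\hat f(e_j-e_l)$ all vanish.

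Write $f_j$ and $f_{jl}$ for the partial derivatives of $f$. The volume density of the graph is
$$
\Big(\prod_j\mu_j\Big)^{1/2}\det(I+B^2)^{1/2},\qquad \mu_j=x_j+f_j,\qquad B_{jl}=\frac{f_{jl}}{2\sqrt{\mu_j\mu_l}}.
$$
Expanding to second order and integrating, we obtain
$$
\frac{\vol L'}{\vol L(x)}=1+\frac18\sum_\kappa q(\kappa)|\hat f(\kappa)|^2+O\big(\|f\|_{C^2}\|f\|_{H^2}^2\big),
$$
where $\kappa$ runs over the integer vectors with $\sum\kappa_j=0$, and
$$
q(\kappa)=\sum_j\frac{\kappa_j^2(\kappa_j^2-1)}{x_j^2}+\sum_{j\ne l}\frac{\kappa_j\kappa_l(\kappa_j\kappa_l+1)}{x_jx_l}.
$$
Every term of $q$ is nonnegative, and $q(\kappa)=0$ only for $\kappa=0$ and $\kappa=e_j-e_l$. The quartic part of $q$ is $(\sum_j\kappa_j^2/x_j)^2$. Hence there is $c_0>0$ with $q(\kappa)\ge c_0|\kappa|^4$ for all other $\kappa$. The sum therefore dominates the error term, and $\vol L'\ge\vol L(x)$.
\end{proof}

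\begin{rem}
Let $x=\frac1{13}(1,4,4,4)$. By Theorem \ref{thm:che}, the only orbits in the class of $L(x)\subset\C P^3$ are its images under permutations. Nevertheless, Theorem \ref{thm:main} shows that $L(x)$ is not Hamiltonian volume minimizing.
\end{rem}

\section{The case of toric K\"ahler manifolds}

Let $M$ and $\Delta$ be as in Theorem \ref{thm:toric}, and fix a vertex of $\Delta$. We use the chart described in \cite[Section 4]{IO}. Remove the facets that do not contain the vertex. After an affine change of coordinates, what is left is a convex, relatively open set $\Delta_0\subset\R^n_{\ge0}$ containing $0$. Its preimage in $M$ is equivariantly symplectomorphic to the star-shaped open set $U=\mu^{-1}(\Delta_0)\subset\C^n$, and the fibres become the tori $T(x)$.

In this section, volumes refer to the K\"ahler metric of $M$. By \cite[Theorem 2.8]{Abr},
\begin{equation}\label{eq:abreu}
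(\vol T(x))^2=G(x)\,x_1\cdots x_n
\end{equation}
for a smooth positive function $G$ on $\Delta_0$.

Near a face of $\Delta$, a fibre is a thin tube around an isotropic torus. We first shrink this torus. The following lemma is an instance of Gromov's flexibility of subcritical isotropic embeddings \cite{Gro}, and we prove it directly.

\begin{lem}\label{lem:iso}
Let $2\le d<n$, $y\in\R^d_{>0}$ and $I=T(y)\times\{0\}\subset U$. Then there is $\phi\in\mathrm{Ham}_c(U)$ with $\vol\phi(I)<\vol I$.
\end{lem}

\begin{proof}
The \emph{class} of an isotropic embedding $f\colon T^d\to\C^n$ will mean the vector of periods of $f^*\lambda$ divided by $\pi$, where $d\lambda=\omega_0$. The standard parametrization $f_y$ of $I$ has class $y$. All isotopies below are through isotropic embeddings. Recall that such an isotopy extends to a Hamiltonian isotopy if its class is constant.

\emph{Step 1. If $f_s$, $0\le s\le1$, is an isotopy in $U$ with $f_0=f_y$, and $f_1$ has class $y$, then $f_1(T^d)=\phi(I)$ for some $\phi\in\mathrm{Ham}_c(U)$.}

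By the isotropic neighbourhood theorem with a parameter, $f_s$ extends to a family of symplectic embeddings $F_s\colon W\to U$. Here $W$ is a fibrewise convex neighbourhood of $T^d$ in $T^*T^d\times\C^{n-d}$, with the form $\sum dp_j\wedge d\theta_j+\omega_0$. Using the first factor of $\C^{n-d}$, put
$$
g_j(\theta_j)=\rho_j\cos(M_j\theta_j)+\ii\,\tau_j\sin(M_j\theta_j)
$$
for positive integers $M_j$, and define $\iota(\theta)=(\theta,p,z)$ by
\begin{equation}\label{eq:iota}
z=\sum_jg_j,\qquad p_j=\omega_0\Big(g_j',\sum_{l>j}g_l\Big).
\end{equation}
The pull-backs of $\omega_0$ and of $\sum dp_j\wedge d\theta_j$ are $\pm\sum_{j<l}\omega_0(g'_j,g'_l)\,d\theta_j\wedge d\theta_l$, with opposite signs. So $\iota$ is an isotropic embedding. The class of $F_s\circ\iota$ is that of $f_s$ plus $(M_j\rho_j\tau_j)_j$.

Let $P$ bound the difference between $y$ and the class of $f_s$. Choose $\varepsilon_1,M_1,\varepsilon_2,M_2,\dots$ in this order. Take each $\varepsilon_j$ small compared with the earlier choices, and take $M_j\varepsilon_j^2>P$. Since $|p_j|\le4M_j\varepsilon_j\sum_{l>j}\varepsilon_l$, the image of $\iota$ then lies in $W$ whenever $|\rho_j|,|\tau_j|\le\varepsilon_j$.

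At $s=0$, increase each $\rho_j$ from $0$ to $\varepsilon_j$ with $\tau_j=0$. Next let $s$ run from $0$ to $1$, choosing $\tau_j(s)$ so that the class remains $y$. We have $\tau_j(1)=0$, so we can finally decrease $\rho_j$ to $0$. This is an isotopy of constant class from $f_0$ to $f_1$.

\emph{Step 2. For $A\in SL(d,\Z)$ and $y'\in\R^d_{>0}$, the embeddings $f_y$ and $f_{y'}\circ A$ are isotopic in $\C^n$.}

All the $f_{y'}$ are isotopic to each other. Elementary matrices generate $SL(d,\Z)$, so up to renumbering it suffices to treat $\theta_2\mapsto\theta_1+\theta_2$. For a loop $v$ in the unit sphere of $\C^2$, replace the components $(z_2,z_n)$ of $f_y$ by $\sqrt{y_2}\,e^{\ii\theta_2}v(\theta_1)$. The result is an embedding. It is isotropic because these components pull the standard Liouville form back to a closed form $\frac{y_2}2\,d\theta_2+\alpha(\theta_1)\,d\theta_1$. Since $S^3$ is simply connected, we can deform $v$ from $(1,0)$ to $(e^{\ii\theta_1},0)$.

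\emph{Step 3. Conclusion.}

As $U$ is star-shaped, dilations turn an isotopy in $\C^n$ whose ends lie in $U$ into an isotopy in $U$. By Steps 1 and 2, it suffices to find an embedding into $U$ that is isotopic to $f_y$, has small volume, and has class in $SL(d,\Z)\,y$.

If $y_1/y_2$ is irrational, the Euclidean algorithm makes these two entries arbitrarily small and positive. Subtracting multiples of one of them does the same for the other entries. For the resulting vector $y'$, take $f_{y'}$.

If $y_1/y_2$ is rational, then $SL(d,\Z)\,y$ contains a vector $(g,0,y_3,\dots,y_d)$. Start with a small standard $(d-1)$-torus in the coordinates $z_1,z_3,\dots,z_d$. Deform it within $U$ by \eqref{eq:iota} until its class is $(g,y_3,\dots,y_d)$. Carry along a neighbourhood of the zero section in $T^*T^{d-1}\times\C^{n-d+1}$, whose last factor has coordinates $z_2,z_{d+1},\dots,z_n$. In this neighbourhood take the product of the zero section with the circle
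$$
z_2=\varepsilon(\cos\theta_2+\ii\cos\psi\sin\theta_2),\qquad z_n=\varepsilon\sin\psi\sin\theta_2 .
$$
For $\psi=0$, before the deformation, this is a standard torus. For $\psi=\pi/2$, after the deformation, its class is $(g,0,y_3,\dots,y_d)$, and its volume tends to $0$ with $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Let $p$ lie in the relative interior of a face of dimension $d<n$. In the chart at a vertex of this face we may write $p=(y,0)$ with $y\in\R^d_{>0}$. We show that near $p$ the set $\mathcal M$ is empty if $d\ge2$, and lies in finitely many $2$-planes if $d\le1$. This suffices because $\partial\Delta$ is compact.

\emph{The case $d\ge2$.} Take $I$ and $\phi$ from Lemma \ref{lem:iso}, and put $I'=\phi(I)$. The bundle $E=I\times\C^{n-d}$ is the sum of the nontrivial weight spaces of the stabilizer of $I$. So it is $J$-invariant and orthogonal to $TI$.

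We first arrange that $d\phi$ is isometric on $E$. Let $E'$ be the orthogonal complement of $TI'\oplus JTI'$. Then $d\phi$ maps $E$ into $(TI')^\omega=TI'\oplus E'$, and its $E'$-component is a symplectic isomorphism. A Hamiltonian that vanishes with its differential along $I'$ fixes $I'$ pointwise, and its Hessian on $JTI'\oplus E'$ can be prescribed. A Hessian on $E'$ removes the positive factor in the polar decomposition of the $E'$-component. A Hessian pairing $E'$ with $JTI'$ then removes the $TI'$-component. We compose $\phi$ with these two time-one maps.

The ratio $\vol\phi(T(x))/\vol T(x)$ is the mean of the Jacobian of $\phi|_{T(x)}$ with respect to Haar measure. As $x\to p$, the tangent planes of $T(x)$ converge uniformly to planes $T_qI\oplus\Lambda$ with $q\in I$ and $\Lambda\subset E_q$. By Hadamard's inequality, the Jacobian of $\phi$ on such a plane is at most that of $\phi|_I$ at $q$. Hence
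$$
\limsup_{x\to p}\frac{\vol\phi(T(x))}{\vol T(x)}\le\frac{\vol I'}{\vol I}<1 .
$$

\emph{The case $d=1$.} Choose $\eta>0$ so that the compact set
$$
Z=\{x\in\R^n_{\ge0}\mid x_1\le y_1+\eta,\ x_2+\dots+x_n\le\eta\}
$$
lies in $\Delta_0$. Choose $0<\rho<\eta$ with $\rho\max_ZG<(y_1-\rho)\min_ZG$. Suppose that $|x_1-y_1|<\rho/2$ and $x_2+\dots+x_n<\rho/2$, and that $x_i<x_j$ for some $i,j\ge2$.

Lemma \ref{lem:probe}(2) with $w=e_i-e_j-e_1$ exchanges $x_i$ and $x_j$ and lowers $x_1$ by $x_j-x_i$. Its segment lies in $Z$, so the isotopy can be supported in $U$. We repeat this step, alternating the roles of $i$ and $j$, until $x_1\le\rho$. By \eqref{eq:abreu}, the volume has then decreased. Thus near $p$ the set $\mathcal M$ lies in the plane $x_2=\dots=x_n$.

\emph{The case $d=0$.} This is essentially the argument of \cite{IO}. Near $0$, the function \eqref{eq:abreu} is strictly increasing in each variable. Let $x$ be small, with $x_i<x_j<x_l$ for some $i,j,l$. Apply Lemma \ref{lem:probe}(2) in $U$, first with $w=e_i-e_j-e_l$ and then with $w=e_i-e_j$. This lowers $x_l$ and leaves the other entries unchanged. So the points of $\mathcal M$ near $0$ have at most two distinct entries.
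\end{proof}

\section{Remaining open problems}

Theorem \ref{thm:main} gives necessary conditions only. We have not shown that any orbit is Hamiltonian volume minimizing, and our competitors do not reach type (A).

\begin{prob}
Is every orbit $L(a^{n-1},b,c)\subset\C P^n$ with $a\le b\le c$ Hamiltonian volume minimizing?
\end{prob}

This contains Oh's question \cite{Oh90} on the Clifford torus, and for $n=2$ it concerns all orbits. The related Willmore-type conjectures for Lagrangian tori were recently proved by Wang, Xie and Zhao \cite{WXZ} in $\C P^2$ and by Lee and Yeon \cite{LY} in $\C^2$. As noted in \cite{LY}, the latter result would give Oh's conjecture for $T(a,a)$ if a smooth minimizer were known to exist.

For type (B), the constants in Theorems \ref{thm:flat} and \ref{thm:main} are not optimal. On the other hand, the two sides of the slit have a cost that does not vanish as $b/a\to1$, which suggests a threshold.

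\begin{prob}
Fix $k\ge1$ and $m\ge2$. Is $T(a^k,b^m)$ Hamiltonian volume minimizing when $b/a>1$ is close to $1$? If so, at which ratio does this stop being true?
\end{prob}

\end{document}
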